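\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions in a chain of strips:\\
a short proof of a theorem of Molle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molle proved that $-\Delta u+u=u^{p-1}$ has infinitely many positive
solutions in a domain where the Palais--Smale condition fails at every
energy level. We give a short proof by direct minimization. It uses no
analysis of Palais--Smale sequences, no deformation and no information
on the ground state of $\R^N$.
\end{abstract}

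{\small\noindent{\bf A.M.S. subject classification:} 35J20; 35J61.}

\section{Introduction and statement of the result}

Let $N\ge3$ and $2<p<2^*=2N/(N-2)$. We consider the problem
\[
(P)\qquad
\begin{cases}
-\Delta u+u=|u|^{p-2}u & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u\in H^1_0(\Omega).
\end{cases}
\]
Up to a constant factor, its solutions are the positive critical points of
\[
\cE(u)=\int_\Omega(|\nabla u|^2+u^2)\,dx
\quad\text{on}\quad
M=\{u\in H^1_0(\Omega):\ |u|_{L^p(\Omega)}=1\}.
\]
This functional is bounded from below by the Sobolev constant
\begin{equation}\label{m}
m=\inf\{\|u\|^2_{H^1(\R^N)}:\ u\in H^1(\R^N),\ |u|_{L^p(\R^N)}=1\}>0 .
\end{equation}

For bounded $\Omega$, the minimum of $\cE$ gives a solution. For unbounded
$\Omega$ the geometry matters. In exterior domains compactness survives
in suitable energy ranges \cite{BC}. Strip-like domains carry solutions
\cite{E}, while half-spaces carry none \cite{EL}.

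Molle \cite{M} studied a domain in which every level $c\ge m$ has a
Palais--Smale sequence without convergent subsequences. Write
$x=(x',x_N)\in\R^{N-1}\times\R$, let $(q_i)_{i\ge1}$ enumerate the positive
rationals, and put
\[
a_1=-\frac{q_1}2,\qquad a_i=i+\sum_{j<i}q_j\quad(i\ge2),\qquad b_i=a_i+q_i .
\]
From now on $\Omega$ is this domain, a chain of strips joined by a cylinder:
\[
\Omega=\{|x'|<1\}\cup\bigcup_{i\ge1}\Sigma_i,
\qquad \Sigma_i=\R^{N-1}\times(a_i,b_i).
\]
All that we need to know about the strips is that their widths $q_i$ are
unbounded and that $a_{i+1}-b_i\ge1$.

\begin{teo}\label{T}
For every $\e>0$ there is $L>0$ such that, whenever $q_i>L$, problem $(P)$
has a solution $v$ with
\begin{equation}\label{concl}
m\le\cE\Big(\frac{v}{|v|_{L^p(\Omega)}}\Big)\le m+\e,
\qquad
\int_{\Sigma_i}v^p>\frac12\int_\Omega v^p .
\end{equation}
In particular, $(P)$ has a sequence $(v_n)_n$ of pairwise distinct
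solutions such that
\[
\lim_{n\to+\infty}\cE\Big(\frac{v_n}{|v_n|_{L^p(\Omega)}}\Big)=m .
\]
\end{teo}

The last assertion is the main result of \cite{M}, Theorem 1.2 there. The
only earlier proof known to us is the original one. It classifies the
axially symmetric Palais--Smale sequences below $2^{1-2/p}m$, and then
confines a gradient flow by means of a barycenter map. It also relies on
the uniqueness and decay of the minimizer of \eqref{m}, on the description
of the minimizing sequences, and on the existence of solutions in a strip.

None of these ingredients is used here. We minimize $\cE$ among the
functions having at least half of their $L^p$ mass in a given wide strip.
The point is that this constraint is never active. Indeed, a function with
energy close to $m$ is small in the necks between the strips: this follows
by adding to it one explicit bump and applying \eqref{m}. Such a function
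can therefore be cut at the necks at almost no cost, and cutting it into
two equal masses would contradict \eqref{m}. Since we minimize in bounded
subdomains first, it only remains to take a nonzero weak limit.

The picture of local minima in wide strips, separated by energy barriers
at the necks, is due to Molle. The devices we combine are also known.
Localized minimization has been used in singularly perturbed domains, see
for example \cite{By}. The bump is a Hopf-type barrier. The cut is the IMS
localization formula \cite{CFKS}, followed by the subadditivity argument
with which Lions excludes dichotomy \cite{L2}. Compactness from symmetry in
strips goes back to \cite{E,L1}, and Lemma \ref{tail} is a variant of the
radial lemma of \cite{BL}. See \cite{BBP} for a recent elementary approach
to extremals in Steiner symmetric sets.

Section 2 fixes the notation and recalls Steiner symmetrization. Section 3
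establishes the energy barrier, and Section 4 proves Theorem \ref{T}.

\section{Notation and preliminary tools}

We use the following conventions.
\begin{itemize}
\item Functions in $H^1_0(D)$, with $D\subset\R^N$ open, are extended by
zero. Integrals with no indicated domain are over $\R^N$.
\item $|u|_p$ is the norm of $L^p(\R^N)$. The scalar product of $H^1(\R^N)$ is
$\langle u,w\rangle=\int(\nabla u\cdot\nabla w+uw)$, and $\|u\|$ is the
associated norm. Thus
\begin{equation}\label{sob}
m|u|_p^2\le\|u\|^2\qquad\forall u\in H^1(\R^N).
\end{equation}
\item $K_i=\{x\in\Omega:\ 0<\dist(x,\Sigma_i)<1\}$. Since the strips are at
mutual distance at least $1$, this set consists of the two \emph{necks}
\[
\{|x'|<1\}\times(a_i-1,a_i),\qquad \{|x'|<1\}\times(b_i,b_i+1).
\]
\end{itemize}

Besides the Sobolev and Rellich theorems, Lagrange multipliers, interior
regularity and the strong maximum principle, we need one classical fact:
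the P\'olya--Szeg\H o inequality for Steiner symmetrization (see \cite{BS}).
Let $u^*(\cdot,x_N)$ be the symmetric decreasing rearrangement of
$|u(\cdot,x_N)|$ in $\R^{N-1}$. Let $D$ be a bounded open set whose
nonempty sections $\{x':(x',x_N)\in D\}$ are balls centred at the origin.
Then
\begin{equation}\label{steiner}
u\in H^1_0(D)\quad\Longrightarrow\quad
u^*\in H^1_0(D)\ \text{ and }\ \|u^*\|\le\|u\| .
\end{equation}
By construction, $u^*$ and $u$ have the same $L^p$ norm on every
horizontal section.

\begin{lemma}\label{tail}
Let $\kappa$ be the volume of the unit ball of $\R^{N-1}$. If
$u=u^*\in H^1(\R^N)$ and $R>0$, then
\[
\int_{\{|x'|>R\}}u^p\le(\kappa R^{N-1})^{1-p/2}\,\|u\|^p .
\]
\end{lemma}

\begin{proof}
Since $u$ is a nonincreasing function of $|x'|$, for almost every $x$ we have
\[
\kappa|x'|^{N-1}u(x)^2\le\int_{\R^{N-1}}u(y',x_N)^2\,dy'
\le\int 2|u|\,|\partial_Nu|\le\|u\|^2 .
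\]
Use this to bound the factor $u^{p-2}$ in $u^p=u^{p-2}u^2$, and integrate.
\end{proof}

\section{Behaviour of functions with energy close to $m$}

\begin{lemma}\label{neck}
There is $C=C(N)$ such that, for every $i$ and every nonnegative $u\in M$,
\[
\int_{K_i}u\le C\sqrt{\cE(u)-m}.
\]
\end{lemma}

\begin{proof}
Let $Z=\{|x'|<1,\ |x_N-h|<\frac12\}$ be one of the two necks, and set
\[
z=(\tfrac32,0,\dots,0,h),\qquad r=|x-z|,\qquad s=(9-r^2)^+,
\qquad \varphi=s^k,\quad k=20N .
\]
Then $\varphi\ge0$ is a compactly supported $C^2$ function on $\R^N$, and
$\|\varphi\|$ depends only on $N$. The open ball $B(z,\frac12)$ does not
meet $\Omega$. Hence in $\Omega$ we have $r\ge\frac12$ and
\begin{align*}
\Delta\varphi-\varphi
&=s^{k-2}\big[4k(k-1)r^2-2kNs-s^2\big]\\
&\ge s^{k-2}\big[k(k-1)-18kN-81\big]\ \ge\ s^{k-2}.
\end{align*}
On $Z$ we have $r^2\le\frac{25}4+\frac14$, so $s\ge1$. As $u\ge0$ vanishes
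outside $\Omega$, integration by parts in $\R^N$ gives
\[
\langle u,\varphi\rangle=-\int_\Omega u\,(\Delta\varphi-\varphi)\le-\int_Zu .
\]
For $t\ge0$ we have $|u+t\varphi|_p\ge|u|_p=1$. Therefore, by \eqref{sob},
\[
m\le\|u+t\varphi\|^2\le\cE(u)-2t\int_Zu+t^2\|\varphi\|^2 .
\]
The choice $t=\|\varphi\|^{-2}\int_Zu$ yields
$\int_Zu\le\|\varphi\|\sqrt{\cE(u)-m}$. Now add the estimates for the two
necks.
\end{proof}

\begin{prop}\label{barrier}
There is $\delta>0$ such that, if $u\in M$ and $\cE(u)\le m+\delta$, then
\[
\int_{\Sigma_i}|u|^p\ne\frac12\qquad\text{for every }i .
\]
\end{prop}

\begin{proof}
Suppose that $u\in M$ and $\int_{\Sigma_i}|u|^p=\frac12$. Replacing $u$ by
$|u|$, we may assume $u\ge0$. Put
\[
\theta(x)=\frac\pi2\min\{1,\dist(x,\Sigma_i)\},\qquad
f=u\cos\theta,\qquad g=u\sin\theta .
\]
Then $f=u$ in $\Sigma_i$, and $g=u$ almost everywhere outside
$\Sigma_i\cup K_i$. Moreover $f^2+g^2=u^2$ and
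$|\nabla f|^2+|\nabla g|^2=|\nabla u|^2+u^2|\nabla\theta|^2$.
Applying \eqref{sob} to $f$ and to $g$, we get
\begin{equation}\label{cut}
m\Big(\frac12\Big)^{2/p}+m\Big(\frac12-\int_{K_i}u^p\Big)^{2/p}
\le\|f\|^2+\|g\|^2=\cE(u)+\frac{\pi^2}4\int_{K_i}u^2 .
\end{equation}

If the proposition were false, there would be a sequence of such pairs
$(u,i)$ with $\cE(u)\to m$. Along it, $|u|_{L^1(K_i)}\to0$ by
Lemma \ref{neck}, while $|u|_{2^*}$ stays bounded. Since $1<2<p<2^*$,
H\"older's inequality shows that both integrals over $K_i$ in \eqref{cut}
tend to zero. In the limit $2^{1-2/p}m\le m$, which is false because $p>2$.
\end{proof}

\section{Proof of the theorem}

We may assume $\e\le\delta$. By \eqref{m} and density, there is
$\psi\in C^\infty_0(\R^N)$ with $|\psi|_p=1$ and $\|\psi\|^2\le m+\e$. Let
$L$ be the diameter of its support, and fix $i$ with $q_i>L$. After a
translation, $\psi$ is supported in $\Sigma:=\Sigma_i$.

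\medskip\noindent
\emph{Minimization in bounded domains.}
Let $\Omega_n=\Omega\cap B(0,n)$ and
\[
X_n=\Big\{u\in M\cap H^1_0(\Omega_n):\ \int_\Sigma|u|^p\ge\frac12\Big\}.
\]
For large $n$ we have $\psi\in X_n$. By Rellich's theorem $X_n$ is
sequentially weakly closed, so $\cE$ attains its minimum
$c_n\in[m,m+\e]$ on $X_n$ at some $u_n$. By \eqref{steiner} with
$D=\Omega_n$, the function $u_n^*\in X_n$ is also a minimizer. We may thus
take $u_n=u_n^*\ge0$.

Proposition \ref{barrier} gives $\int_\Sigma u_n^p>\frac12$. Hence $u_n$ is
a local minimizer of $\cE$ on $M\cap H^1_0(\Omega_n)$, and
\begin{equation}\label{EL}
\langle u_n,w\rangle=c_n\int u_n^{p-1}w\qquad\forall w\in H^1_0(\Omega_n).
\end{equation}
The multiplier equals $c_n$, as one sees by taking $w=u_n$.

\medskip\noindent
\emph{Passage to the limit.}
The sets $X_n$ increase, so $c_n$ decreases to some $c\in[m,m+\e]$. Along a
subsequence, $u_n\to u\ge0$ weakly in $H^1_0(\Omega)$ and strongly in
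$L^p_{\rm loc}(\R^N)$, with $|u|_p\le1$. Passing to the limit in \eqref{EL}
for $w\in C_0^\infty(\Omega)$, we find that
\begin{equation}\label{eq}
-\Delta u+u=c\,u^{p-1}\quad\text{weakly in }\Omega .
\end{equation}
The set $\Sigma\cap\{|x'|\le R\}$ is bounded. By Lemma \ref{tail}, the
integral of $u_n^p$ over $\{|x'|>R\}$ tends to zero as $R\to+\infty$,
uniformly in $n$. Therefore $\int_\Sigma u^p\ge\frac12$, and in particular
$u\ne0$.

Since $\Omega$ is connected, interior regularity and the strong maximum
principle give $u>0$ in $\Omega$. So $v=c^{1/(p-2)}u$ solves $(P)$. Put
$\bar u=v/|v|_p=u/|u|_p\in M$. Testing \eqref{eq} with $u$ and recalling
that $|u|_p\le1$, we obtain
\[
m\le\cE(\bar u)=c\,|u|_p^{p-2}\le c\le m+\e,
\qquad
\int_\Sigma\bar u^p\ge\frac12 .
\]
The last inequality is strict by Proposition \ref{barrier}. This proves
\eqref{concl}.

Finally, the widths $q_i$ are unbounded, so we can apply \eqref{concl} with
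$\e=1/n$ and pairwise distinct indices $i_n$. The resulting solutions $v_n$
satisfy $\cE(v_n/|v_n|_p)\to m$. They are pairwise distinct, because two
disjoint strips cannot each contain more than half of the mass of the same
function. \qed

\begin{rem}
The function $\bar u$ is a local minimizer of $\cE$ on the whole of $M$,
with no symmetry imposed on the competitors. Indeed, every $w$ in the
neighbourhood $\{w\in M:\int_\Sigma|w|^p>\frac12\}$ of $\bar u$ is an $H^1$
limit of functions in $\bigcup_nX_n$. Hence $\cE(w)\ge c\ge\cE(\bar u)$.
\end{rem}

\end{document}
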